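\documentclass[a4paper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,cite}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\varphi}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\K}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\coef}{coef}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{ip}{Inverse Problem}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
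\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Spectral data characterization and uniform stability\\[0.2cm]
for the Sturm-Liouville problem with\\[0.2cm]
eigenparameter-dependent transmission conditions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} We study self-adjoint Sturm-Liouville problems with a distribution potential and finitely many interior transmission conditions that depend polynomially on the spectral parameter. This class includes strings with point masses, $\de'$-interactions, and media with discontinuities. We find necessary and sufficient conditions for two sequences to be the eigenvalues and the norming constants of such a problem, and we prove uniform Lipschitz estimates for the direct and the inverse spectral maps. The number, the positions, and the degrees of the transmission conditions are arbitrary. The results are stated in terms of Jacobi continued fractions of eigenvalue clusters; in the customary metric, the inverse map can be discontinuous. The proofs combine a Darboux transform with Lipschitz continuous layer stripping.

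\section{Introduction} \label{sec:intr}

Let $0=x_0<x_1<\dots<x_{p+1}=\pi$. We study the boundary value problem
\begin{gather} \label{eqv}
-(y^{[1]})'-\sigma y^{[1]}-\sigma^2y=\la y,\quad x\in(x_j,x_{j+1}),\quad j=\overline{0,p},\\ \label{bc}
y^{[1]}(0)=-f(\la)y(0),\qquad y^{[1]}(\pi)=F(\la)y(\pi),\\ \label{tc}
Y(x_j+0)=T_j(\la)Y(x_j-0),\quad j=\overline{1,p}.
\end{gather}
Here $\sigma\in L_2(0,\pi)$ is real, $y^{[1]}:=y'-\sigma y$, and $Y:=(y,y^{[1]})^T$, so that \eqref{eqv} means $-y''+\sigma'y=\la y$. The coefficients $f$ and $F$ are rational Herglotz functions, and $T_j$ are polynomial matrices with the Herglotz property (see Section~\ref{sec:prelim}). The simplest examples,
\begin{equation} \label{examples}
\mat{\zeta}{0}{h}{\zeta^{-1}},\qquad \mat{1}{0}{-\mu\la}{1},\qquad \mat{1}{b}{0}{1},
\end{equation}
describe a discontinuity of the medium, a point mass, and a $\de'$-interaction (a crack in a rod).

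An inverse spectral problem asks for the coefficients of an operator with prescribed eigenvalues and norming constants. Its complete solution includes uniqueness, a description of all possible data, and stability. For the classical theory without transmission conditions, see \cite{FY01,Mar11}. Problems with a discontinuity were introduced by Hald \cite{Hald84} in connection with the torsional modes of the Earth. Yurko \cite{Yur00} solved the inverse problem for one discontinuity. Shahriari, Jodayree Akbarfam, and Teschl \cite{SJT12} proved uniqueness for finitely many of them. Yang and Bondarenko \cite{YB20} obtained local solvability and stability for partial inverse problems with one discontinuity. For transmission conditions that contain the spectral parameter, there are operator models \cite{BCNW18} and uniqueness theorems (see, e.g., \cite{OK12}). Krein's theory \cite{KK74} assigns a generalized string to a spectral measure, but it does not say which measures come from problems of the form \eqref{eqv}--\eqref{tc}.

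More is known when the spectral parameter enters only the boundary conditions, that is, for $p=0$. In this case the spectral data were characterized by Guliyev \cite{Gul19} (see also \cite{ABHM07}). Uniform stability was established by Savchuk and Shkalikov \cite{SS10} and by Hryniv \cite{Hryn11} for constant boundary conditions, and by Bondarenko \cite{Bond25} for rational Herglotz functions whose indices have an even sum. We know of neither a characterization nor a uniform stability theorem for \eqref{eqv}--\eqref{tc}, even in the case of one interior point mass.

The difficulty is that an interior mass becomes opaque at high frequencies. The spectrum splits asymptotically into several series, one for each part of the interval. These series come arbitrarily close to each other, an effect known from control theory \cite{HZ95}. The norming constants of different series have different orders of growth, and they contain small denominators near the collisions.

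In this paper, we solve both problems for the whole class \eqref{eqv}--\eqref{tc}. We divide the spectrum into clusters and expand the part of the Weyl function that belongs to a cluster in a Jacobi continued fraction. Successive levels of this fraction turn out to correspond to successive parts of the interval. Their coefficients have simple asymptotics without small denominators, and these asymptotics characterize the spectral data (Theorem~\ref{thm:nsc}). In the same coordinates, the direct and the inverse maps are uniformly Lipschitz (Theorems~\ref{thm:dir} and~\ref{thm:inv}). Grouping of close eigenvalues is familiar from matrix problems (see, e.g., \cite{Bond25m}). Here, however, the inner structure of a cluster has to be resolved on several different scales.

Our proof uses a Darboux transform, similar to those of \cite{Gul19}, which converts the problem into a chain of Dirac systems, masses, and springs. We then remove the cells of the chain one at a time. The scheme of an induction over Lipschitz continuous transforms, with constants made uniform by a compact embedding, is taken from \cite{Bond25}. An interval is removed by means of Krein's equation \cite{Kre55,Den06}, in the spirit of layer stripping \cite{SWG96}. The main new tool is Lemma~\ref{lem:cluster}, which describes how a cluster changes under a holomorphic linear fractional map.

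In Section~\ref{sec:prelim}, we define the class of problems and the model functions. Section~\ref{sec:main} states the theorems and illustrates them by an example. Section~\ref{sec:aux} collects lemmas on clusters and on Dirac systems. The transforms are studied in Section~\ref{sec:trans}, and the theorems are deduced in Section~\ref{sec:proofs}.

\section{Preliminaries} \label{sec:prelim}

\subsection{Function spaces}

Everywhere $0\le\al<\frac12$. We put $W_2^0:=L_2$. For $\al>0$, the space $W_2^\al$ on an interval has the norm
$$
\|u\|_\al^2:=\|u\|_{L_2}^2+\iint\frac{|u(x)-u(t)|^2}{|x-t|^{1+2\al}}\,dx\,dt.
$$
We use the following standard facts \cite{Trib78}. This norm is equivalent to the $W_2^\al(\mathbb R)$-norm of the extension by zero. Multiplications by indicators of intervals are uniformly bounded in $W_2^\al$. The embedding $W_1^1\subset W_2^\al$ is continuous. For $\al>0$, closed balls of $W_2^\al$ are compact in $L_2$. The space $l_2^\al$ consists of the sequences with $\|\kappa\|_\al^2:=\sum_m m^{2\al}|\kappa_m|^2<\infty$, where the terms $\kappa_m$ may be finite vectors.

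\subsection{Boundary and transmission conditions}

By a \emph{Herglotz function} we mean a function that is meromorphic in $\mathbb C$, is real on $\mathbb R$, and maps the upper half-plane into itself. Real constants and $\infty$ are also included. The \emph{weight} of a pole is minus the residue. A finite rational Herglotz function has the form
$$
f(\la)=\eta_0\la+\eta+\sum_{j=1}^d\frac{\de_j}{\eta_j-\la},\qquad \eta_0\ge0,\quad \de_j>0,\quad \eta_1<\dots<\eta_d.
$$
Following \cite{Gul19}, we define its index as $2d+1$ if $\eta_0>0$ and as $2d$ otherwise. We write $f=f_\uparrow/f_\downarrow$, where $f_\downarrow:=\eta_0^{-1}\prod_j(\eta_j-\la)$ and the factor $\eta_0^{-1}$ is omitted if $\eta_0=0$. The Dirichlet condition $f=\infty$ has index $-1$, with $f_\uparrow:=-1$ and $f_\downarrow:=0$. The indices of $f$ and $F$ are denoted by $M$ and $N$.

We assume that each $T_j$ is a finite product of matrices from $SL(2,\mathbb R)$ and of point mass matrices from \eqref{examples} with $\mu>0$. By the factorization theorem of Potapov \cite{Pot55}, these are all the real polynomial $J$-inner matrices with determinant one; we use only the product form. For such a matrix $T$, consider
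\begin{equation} \label{Tcheck}
\mat{T_{11}(\rho^2)}{\rho\,T_{12}(\rho^2)}{\rho^{-1}T_{21}(\rho^2)}{T_{22}(\rho^2)}.
\end{equation}
The highest power $d$ of $\rho$ in \eqref{Tcheck} is called the \emph{order} of $T$.

If $d\ge1$, then the coefficient of $\rho^d$ is a singular matrix which is diagonal or antidiagonal. So it has exactly one nonzero entry. We call this entry \emph{dominant} and denote its absolute value by $\tau$. Since $T$ and $-T$ lead to the same spectral data, we assume that the dominant entry of $T(\la)$ is positive for large negative $\la$.

If $d=0$, then $T$ is, up to sign, the first matrix in \eqref{examples} with a \emph{jump} $\zeta>0$. We assume that $\zeta\ne1$, because otherwise the condition can be absorbed into $\sigma$.

Adding a constant to $\sigma$ on one interval only changes the adjacent conditions. Therefore we assume that $\sigma$ has zero mean on each $(x_j,x_{j+1})$.

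The \emph{skeleton} of the problem consists of the indices $M$ and $N$, the points $x_j$, the orders $d_j$, the positions of the dominant entries for $d_j\ge1$, and the jumps $\zeta_j$ for $d_j=0$. The points $x_j$ with $d_j\ge1$ cut $[0,\pi]$ into \emph{blocks}, which we number from left to right by $k=\overline{1,s}$. An end of a block is of \emph{Dirichlet type} in the following cases:
\begin{itemize}
\item it is $0$ and $M$ is odd, or it is $\pi$ and $N$ is odd;
\item it is $x_j-0$ and the dominant entry of $T_j$ lies in the first column;
\item it is $x_j+0$ and the dominant entry of $T_j$ lies in the second row.
\end{itemize}
The other ends are of \emph{Neumann type}. Put $D_k:=\max\{M,0\}+\sum d_j$, where the sum is over the cut points that precede the $k$-th block.

\subsection{Model functions}

Suppose that the $k$-th block is $[x_j,x_{n+1}]$. Put $l_i:=x_{i+1}-x_i$ and form the product
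$$
U_n\diag(\zeta_n,\zeta_n^{-1})\cdots U_{j+1}\diag(\zeta_{j+1},\zeta_{j+1}^{-1})\,U_j,\qquad
U_i:=\mat{\cos\rho l_i}{\sin\rho l_i}{-\sin\rho l_i}{\cos\rho l_i}.
$$
Take its first column if the left end is of Neumann type, and its second column otherwise. Let $\Delta_k(\rho)$ be the first component of this column if the right end is of Dirichlet type, and the second component otherwise. Denote the remaining component by $\Delta_k^*(\rho)$ and the zero set of $\Delta_k$ by $\Lambda_k$. Each $\Delta_k$ is even or odd. For a block of length $l$ without jumps, $\Delta_k$ equals $\cos\rho l$ or $\pm\sin\rho l$, and $|\Delta_k'\Delta_k^*|=l$ on $\Lambda_k$.

\begin{lem} \label{lem:model}
The zeros of $\Delta_k$ are real, simple, and uniformly separated. Moreover, $|\Delta_k^*|\asymp1$ on $\Lambda_k$, and $|\Delta_k(\rho)|\asymp\dist(\rho,\Lambda_k)$ for $|\im\rho|\le1$.
\end{lem}

\begin{proof}
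The ratio $\Delta_k^*/\Delta_k$ is a Herglotz function up to sign, so the zeros are real. For real $\rho$, the column has length $\asymp1$. Its clockwise polar angle has derivative $\asymp1$, because $U_i$ adds $l_i$ to this derivative and a jump multiplies it by a number between $\zeta^{-2}$ and $\zeta^2$. This proves the assertions for real $\rho$. In the strip, the upper estimate holds since $\Delta_k'$ is bounded. For the lower one, let $\nu$ be the zero nearest to $\re\rho$. By the Hadamard product, $|\Delta_k(\rho)/(\rho-\nu)|$ increases with $|\im\rho|$.
\end{proof}

Fix $\de>0$ and points $0=r_0<r_1<\dots$ such that, for all $m\ge1$ and all $k$,
$$
\de\le r_m-r_{m-1}\le\de^{-1},\qquad \dist(r_m,\Lambda_k)\ge\de,\qquad \#\bigl(\Lambda_k\cap(r_{m-1},r_m)\bigr)\le1.
$$
For instance, take a small $\eta>0$ and let $r_m$ be the midpoint of the longest component of $[2m\eta,(2m+1)\eta]\setminus\bigcup_k\Lambda_k$. Our results hold for every such choice. Put
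$$
\Omega_m:=\{r_{m-1}<\re\rho<r_m,\ |\im\rho|<1\},\qquad
E_{k,m}(\rho):=\begin{cases}\Delta_k(\rho)/(\nu-\rho),&\Lambda_k\cap\Omega_m=\{\nu\},\\ \Delta_k(\rho),&\Lambda_k\cap\Omega_m=\varnothing.\end{cases}
$$
By Lemma~\ref{lem:model}, $|E_{k,m}|\asymp1$ in $\Omega_m$, uniformly in $m\ge2$.

Let $k_{m,1}<\dots<k_{m,q_m}$ be the numbers of the blocks for which $\Lambda_k$ meets $\Omega_m$, and let $\nu_{m,1},\dots,\nu_{m,q_m}$ be the corresponding zeros. These zeros are ordered by blocks, not by size, and they may coincide. Define
\begin{equation} \label{h0}
h^0_{m,i}:=\frac{\nu^{-2D_k}}{|\Delta_k'(\nu)\Delta_k^*(\nu)|}\prod_{n<k}E_{n,m}(\nu)^{-2},\qquad \nu=\nu_{m,i},\quad k=k_{m,i}.
\end{equation}
Then $h^0_{m,i}\asymp m^{-2D_k}$.

\subsection{Jacobi fractions}

For distinct real $\rho_n$ and positive $w_n$, there is a unique expansion
\begin{equation} \label{Jfrac}
\sum_{n=1}^q\frac{w_n}{\rho_n-\rho}=\cfrac{t_1}{a_1-\rho-\cfrac{t_2}{a_2-\rho-\dots-\cfrac{t_q}{a_q-\rho}}},\qquad a_i\in\mathbb R,\quad t_i>0.
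\end{equation}
We call $a_i$ and $h_i:=t_1\cdots t_i$ the \emph{Jacobi parameters} of this sum. A fraction of length $q=0$ equals zero. The following facts are classical \cite{Akh65}. The Jacobi parameters are smooth coordinates that range over all of $\mathbb R^q\times(0,\infty)^q$. The poles $\rho_n$ are the eigenvalues of the Jacobi matrix with diagonal $a_1,\dots,a_q$ and off-diagonal $\sqrt{t_2},\dots,\sqrt{t_q}$. The moments $s_j:=\sum_n w_n\rho_n^j$, $j=\overline{0,2q-1}$, are also smooth coordinates, and they range over an open set.

Let $\mathsf D_i:=\det(s_{j+k})_{j,k=0}^{i-1}$, $\mathsf D_0:=1$, and let $\mathsf D_i'$ be the same determinant with the indices in the last column increased by one. Then
\begin{equation} \label{Hankel}
h_i=\frac{\mathsf D_i}{\mathsf D_{i-1}},\qquad a_1+\dots+a_i=\frac{\mathsf D_i'}{\mathsf D_i},\qquad
\mathsf D_i=\sum_{\#I=i}\ \prod_{n\in I}w_n\prod_{\substack{n,j\in I\\ n<j}}(\rho_n-\rho_j)^2.
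\end{equation}
The determinant $\mathsf D_i'$ is given by the same sum with the extra factor $\sum_{n\in I}\rho_n$.

\section{Main results} \label{sec:main}

Let $\vv(x,\la)$ and $\psi(x,\la)$ satisfy \eqref{eqv}, \eqref{tc}, and
$$
\vv(0)=f_\downarrow,\quad \vv^{[1]}(0)=-f_\uparrow,\qquad \psi(\pi)=F_\downarrow,\quad \psi^{[1]}(\pi)=F_\uparrow.
$$
The eigenvalues are the zeros of $\chi:=\vv\psi^{[1]}-\vv^{[1]}\psi$. They are real, simple, and bounded below (see the proof of Lemma~\ref{lem:Darboux}). A shift of $\la$ preserves our class of problems and the skeleton, so we assume throughout that $0<\la_1<\la_2<\dots$. The norming constants $\ga_n$ are defined by
$$
\ga_n\,\psi(x,\la_n)=\chi'(\la_n)\,\vv(x,\la_n).
$$
For $p=0$, this agrees with \cite{Gul19}. For point masses $\mu_j$ and constant boundary conditions, the Lagrange identity gives $\ga_n=\int_0^\pi\vv^2(x,\la_n)\,dx+\sum_j\mu_j\vv^2(x_j,\la_n)$.

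\begin{ip}
Recover $P:=(\sigma,f,F,\{x_j,T_j\}_{j=1}^p)$ from the spectral data $\mathfrak S:=\{\la_n,\ga_n\}_{n\ge1}$.
\end{ip}

Fix a skeleton. For any sequence $\mathfrak S$ with $0<\la_1<\la_2<\dots$ and $\ga_n>0$, put
$$
\rho_n:=\sqrt{\la_n},\qquad w_n:=\begin{cases}(2\ga_n)^{-1},&M\ge0,\\ (2\la_n\ga_n)^{-1},&M=-1,\end{cases}\qquad
n_0:=\frac12\Bigl(M+N+1+z+\sum_{j=1}^pd_j\Bigr),
$$
where $z$ is the number of odd functions among the $\Delta_k$. We shall see that $n_0$ is a nonnegative integer. Set aside the indices $n\le n_0$, and divide the remaining ones into consecutive \emph{clusters} of sizes $q_1,q_2,\dots$. Denote by $a_{m,i}$ and $h_{m,i}$, $i=\overline{1,q_m}$, the Jacobi parameters of the sum of $w_n/(\rho_n-\rho)$ over the $m$-th cluster.

\begin{thm}[Characterization and uniqueness] \label{thm:nsc}
Let $\al\in[0,\frac12)$. A sequence $\mathfrak S$ with $0<\la_1<\la_2<\dots$ and $\ga_n>0$ is the spectral data of a problem \eqref{eqv}--\eqref{tc} with the given skeleton and with $\sigma\in W_2^\al$ if and only if
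\begin{equation} \label{asympt}
a_{m,i}=\nu_{m,i}+\kappa_{m,i},\qquad h_{m,i}=h^0_{m,i}\exp\bigl(b_{k_{m,i}}+\be_{m,i}\bigr),\qquad \{\kappa_{m,i}\},\ \{\be_{m,i}\}\in l_2^\al,
\end{equation}
where $b_1=0$ and $b_2,\dots,b_s$ are some real numbers. In this case $e^{b_k}=\prod\tau_j^{-2}$, where the product is over the cut points that precede the $k$-th block. The spectral data determine $P$, including its skeleton, uniquely.
\end{thm}

We turn to stability. Let $\mathcal P$ be the set of problems with the given skeleton and positive spectrum. Denote by $\coef(P)$ the vector of all coefficients of the polynomials $f_\uparrow$, $f_\downarrow$, $F_\uparrow$, $F_\downarrow$, and $T_j$. Put
$$
\mathbf d_\al(P,\tilde P):=\|\sigma-\tilde\sigma\|_\al+|\coef(P)-\coef(\tilde P)|.
$$
Data that satisfy \eqref{asympt} have the coordinates
\begin{equation} \label{coord}
\xi(\mathfrak S):=\bigl(\{\rho_n,\ln w_n\}_{n\le n_0},\ \{b_k\},\ \{\kappa_{m,i}\},\ \{\be_{m,i}\}\bigr)\in\mathbb R^{2n_0+s}\times l_2^\al\times l_2^\al,
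\end{equation}
and we put $\varrho_\al(\mathfrak S,\tilde{\mathfrak S}):=\|\xi(\mathfrak S)-\xi(\tilde{\mathfrak S})\|_\al$.

Let $\al\in(0,\frac12)$. For $Q>0$ and a compact set $\mathcal C$ of coefficient vectors that belong to the skeleton, define
$$
\mathcal P_{Q,\mathcal C}:=\{P\in\mathcal P\colon\ \|\sigma\|_\al\le Q,\ \coef(P)\in\mathcal C,\ \la_1\ge1/Q\}.
$$
For point masses, compactness amounts to upper and lower positive bounds on the $\mu_j$. For $R,\eps>0$, let $\mathcal B_{R,\eps}$ be the set of data that satisfy \eqref{asympt} and
$$
\|\xi(\mathfrak S)\|_\al\le R,\qquad \rho_1\ge\eps,\qquad \rho_{n+1}-\rho_n\ge\eps\ \text{ unless $n$ and $n+1$ lie in one cluster}.
$$
No separation is required inside the clusters. We write $\mathscr S$ for the map $P\mapsto\mathfrak S$.

\begin{thm}[Direct problem] \label{thm:dir}
For any $Q$ and $\mathcal C$, there are $R,\eps>0$ such that $\mathscr S(\mathcal P_{Q,\mathcal C})\subset\mathcal B_{R,\eps}$. Moreover,
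$$
\varrho_\al(\mathscr SP,\mathscr S\tilde P)\le C(Q,\mathcal C)\,\mathbf d_\al(P,\tilde P),\qquad P,\tilde P\in\mathcal P_{Q,\mathcal C}.
$$
\end{thm}

\begin{thm}[Inverse problem] \label{thm:inv}
For any $R,\eps>0$, there are $Q$ and $\mathcal C$ such that $\mathscr S^{-1}(\mathcal B_{R,\eps})\subset\mathcal P_{Q,\mathcal C}$. Moreover,
$$
\mathbf d_\al(\mathscr S^{-1}\mathfrak S,\mathscr S^{-1}\tilde{\mathfrak S})\le C(R,\eps)\,\varrho_\al(\mathfrak S,\tilde{\mathfrak S}),\qquad \mathfrak S,\tilde{\mathfrak S}\in\mathcal B_{R,\eps}.
$$
\end{thm}

The constants also depend on $\al$, on the skeleton, and on $\{r_m\}$. Theorem~\ref{thm:inv} is unconditional: nothing is assumed about the size of the unknown coefficients. For $\al=0$, we prove that $\mathscr S$ and $\mathscr S^{-1}$ are Lipschitz on compact sets, so $\mathscr S$ is a homeomorphism. If $p=0$, then every cluster contains at most one eigenvalue, and we recover results of \cite{Gul19,Bond25}.

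\begin{example} \label{ex:mass}
Let $M=N=0$, $p=1$, $x_1=\pi/2$, and
$$
T_1(\la)=\mat{\zeta}{0}{h-\mu\la}{\zeta^{-1}},\qquad \mu,\zeta>0,\quad h\in\mathbb R.
$$
These are all the matrices of order one with dominant entry $(2,1)$. Here $\Delta_1=\Delta_2=\cos\frac{\pi\rho}{2}$, $n_0=1$, and we can take $r_m=2m$. By \eqref{Hankel}, the conditions \eqref{asympt} become
\begin{gather*}
\rho_{2m}=2m-1+l_2^\al,\qquad \rho_{2m+1}=2m-1+l_2^\al,\\
\frac1{\ga_{2m}}+\frac1{\ga_{2m+1}}=\frac4\pi+l_2^\al,\qquad
\frac{\rho_{2m+1}-\rho_{2m}}{\sqrt{\ga_{2m}\ga_{2m+1}}}=\frac{4}{\pi^2\mu m}\bigl(1+l_2^\al\bigr),
\end{gather*}
where $l_2^\al$ stands for terms of sequences from this space.

The data $\rho_1=\frac12$, $\rho_{2m}=2m-1$, $\rho_{2m+1}=2m-1+\frac1m$, $\ga_n=\frac\pi2$ satisfy these conditions. Halve the gap in the $m$-th pair only. The change of $\{\rho_n\}$ tends to zero in $l_2^\al$ as $m\to\infty$, while $\be_{m,2}$ changes by $\ln4$. Since $\mathscr S$ is continuous, the perturbed problems do not converge to the original one, even in $\mathbf d_0$. Thus $\mathscr S^{-1}$ is discontinuous in the customary metric, which compares $\rho_n$ and $\ln\ga_n$ term by term.
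\end{example}

\section{Auxiliary lemmas} \label{sec:aux}

Each of our spaces of coefficients or data carries a scale of metrics indexed by $\al\in[0,\frac12)$. A subset $\K$ is called \emph{$\al$-tight} if it is compact in the $0$-metric and its elements are bounded in the $\al$-norm. A quantity that depends on a point of $\K$ is \emph{controlled} if it is bounded and Lipschitz with respect to the $\al$-metric. A map is \emph{regular} if, for every $\al$ and every $\al$-tight set, its values are controlled in the $\al$-norm.

The case $\al=0$ shows that a regular map is continuous in the $0$-metrics. Hence regular maps preserve tightness, and their compositions are regular. Likewise, each proof below is to be read first for $\al=0$. This gives continuity on the compact set $\K$, so that nonvanishing controlled numbers are bounded away from zero.

Let $g_m$ be numbers, or functions on $\partial\Omega_m$ with the maximum norm, defined for $m\ge m_0(\K)$. We use the following notation.
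\begin{itemize}
\item $g_m=\cO(m^{-k})$ means that $m^kg_m$ is controlled uniformly in $m$.
\item $g_m\approx\tilde g_m$ means that $\{g_m-\tilde g_m\}$ is controlled in the norm $\bigl(\sum m^{2\al}\|\cdot\|^2\bigr)^{1/2}$.
\end{itemize}
Since $\al<\frac12$, we have $\cO(m^{-1})\approx0$. If $g_m\approx0$, then $\cO(1)g_m\approx0$, and $g_m\to0$ uniformly on $\K$. We often omit the index $m$. An object is \emph{fixed} if it does not depend on the point of $\K$. For a matrix $G$, put
$$
G[X]:=\frac{G_{11}X+G_{12}}{G_{21}X+G_{22}}.
$$

\subsection{Clusters}

\begin{lem} \label{lem:cluster}
For each large $m$, let $e\in\{0,1\}$, $0\le q\le s$, and $\nu_0,\dots,\nu_q\in[r_{m-1}+\de,r_m-\de]$ be fixed ($\nu_0$ is needed only if $e=1$). Let $J$ be a fraction \eqref{Jfrac} of length $q$ with $a_i\approx\nu_i$ and $t_i=\cO(m^{-1})$. Let $G=\cO(1)$ be a matrix function, holomorphic in $\overline{\Omega}_m$, such that
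$$
\det G=1,\qquad G_{22}\approx(\nu_0-\rho)^eE(\rho),
$$
where $E$ is fixed and holomorphic, and $|E|\asymp1$ uniformly in $m$. Suppose that $G[J]$ is the restriction of a Herglotz function.

Then, for large $m$, the principal part of $G[J]$ in $\Omega_m$ is a fraction of length $e+q$. Its parameters, numbered by $i=\overline{1-e,q}$, satisfy
$$
\hat a_i\approx\nu_i,\qquad \hat h_i/h_i\approx E(\nu_i)^{-2}\ \ (i\ge1),\qquad \hat h_0\approx G_{12}(\nu_0)/E(\nu_0)\ \ (\text{if }e=1).
$$
\end{lem}

\begin{proof}
Freeze $m$ and a point of $\K$, and regard $(G,a,t)$ as independent complex variables. Let $G$ range over the ball of radius $\eta$ about its actual value in the space of matrix functions that are holomorphic in $\Omega_m$ and continuous in $\overline\Omega_m$. Let $|a_i-\nu_i|<\eta$ and $|t_i|<\eta$. For large $m$, we can choose $\eta>0$, independent of $m$ and of the point, so that
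$$
G_{22}=(a_0-\rho)^e\tilde E,\quad |\tilde E|\asymp1\ \text{ in }\Omega_m,\qquad |G_{21}J|\le\tfrac12|G_{22}|\ \text{ on }\partial\Omega_m.
$$
By Rouch\'e's theorem and the argument principle, $a_0$ and $\tilde E$ depend holomorphically on $G_{22}$. At the actual values, $a_0\approx\nu_0$ and $\tilde E\approx E$. The moments
$$
s_n:=-\frac1{2\pi\ii}\oint_{\partial\Omega_m}(\rho-r_m)^nG[J]\,d\rho
$$
and their determinants $\mathsf D_n$, $\mathsf D_n'$ are holomorphic in $(G,a,t)$ and bounded uniformly in $m$.

\smallskip

\emph{Divisibility.} By Rouch\'e's theorem, $G[J]$ has at most $e+q$ poles in $\Omega_m$, counted with multiplicity. If $t_j=0$, then the fraction terminates and there are at most $e+j-1$ poles. So the infinite Hankel matrix of the moments has rank at most $e+j-1$ on the hyperplane $t_j=0$. Its minors of size $e+i$ are therefore divisible by $t_j^{\,i-j+1}$ for $j\le i$. Since $t_1^it_2^{i-1}\cdots t_i=h_1\cdots h_i$, the quotients
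$$
X_i:=\frac{\mathsf D_{e+i}}{h_1\cdots h_i},\qquad X_i':=\frac{\mathsf D_{e+i}'}{h_1\cdots h_i}
$$
are holomorphic. By the Schwarz lemma, they are bounded uniformly in $m$.

\smallskip

\emph{Values at $t=0$.} Suppose that all $a_j$, including $a_0$ if $e=1$, are distinct, and let $t_1=\dots=t_q=\eps\to0$. For $j\ge1$, write
$$
G[J]=G^{(j)}\Bigl[\frac{\eps}{a_j-\rho-J_j}\Bigr],\qquad G^{(j)}:=G\prod_{n=1}^{j-1}\mat{0}{\eps}{-1}{a_n-\rho},
$$
where the tail $J_j$ of the fraction is holomorphic and $O(\eps)$ near $a_j$. We have $\det G^{(j)}=\eps^{j-1}\det G$ and $G^{(j)}_{22}\to G_{22}\prod_{n=1}^{j-1}(a_n-\rho)$. Apply to $G^{(j)}$ the identity
$$
G[X]=\frac{G_{12}}{G_{22}}+\frac{X\det G}{G_{22}(G_{21}X+G_{22})}.
$$
It shows that $G[J]$ has a simple pole that tends to $a_j$, with the weight
$$
\eps^j\Bigl(\frac{\det G(a_j)}{\tilde E(a_j)^2}\prod_{n=1-e}^{j-1}(a_j-a_n)^{-2}+o(1)\Bigr).
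$$
If $e=1$, there is one more pole, which tends to $a_0$, and its weight tends to $G_{12}(a_0)/\tilde E(a_0)$. In the sums \eqref{Hankel}, only the term that contains the first $e+i$ poles survives after division by $h_1\cdots h_i$. Hence, at $t=0$,
\begin{equation} \label{Xzero}
X_i=\Bigl(\frac{G_{12}(a_0)}{\tilde E(a_0)}\Bigr)^e\prod_{j=1}^i\frac{\det G(a_j)}{\tilde E(a_j)^2},\qquad X_i'=X_i\sum_{j=1-e}^i(a_j-r_m).
\end{equation}
By continuity, \eqref{Xzero} remains true when some of the $a_j$ coincide.

\smallskip

\emph{Conclusion.} Consider a bounded holomorphic function that vanishes at $t=0$. By the Cauchy estimates, on a smaller ball this function and its derivatives in $(G,a)$ are $O(|t|)$, and its derivatives in $t$ are bounded. Therefore, at the actual values, \eqref{Xzero} holds with errors $\cO(m^{-1})$. At these values $\det G=1$, and for $e=1$ this gives $G_{12}(a_0)G_{21}(a_0)=-1$. So $|X_i|\asymp1$. In particular, $\mathsf D_{e+q}\ne0$, and there are exactly $e+q$ poles. The first two formulas in \eqref{Hankel} complete the proof.
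\end{proof}

\begin{lem} \label{lem:sum}
Let $g_n$, $n\ge m_0$, be rational functions that vanish at infinity and have all their poles in $\Omega_n$. If $g_n\approx0$ on $\partial\Omega_n$, then $\sum_ng_n(\pm\rho)\approx0$ on $\partial\Omega_m$, where all $m\ge1$ may be included.
\end{lem}

\begin{proof}
The map is linear, so it suffices to prove that it is bounded. Let $\rho\in\partial\Omega_m$. For $|m-n|\le1$, the maximum principle gives $|g_n(\pm\rho)|\le\|g_n\|$. For the other $n$, the Cauchy formula gives
$$
g_n(\rho)=\frac{\eps_n}{r_m-r_n}+O\Bigl(\frac{\|g_n\|}{(m-n)^2}\Bigr),\qquad g_n(-\rho)=O\Bigl(\frac{\|g_n\|}{m+n}\Bigr),\qquad |\eps_n|\le C\|g_n\|,
$$
where $\eps_n$ is the sum of the residues of $g_n$. The matrix $(r_m-r_n)^{-1}$, $m\ne n$, is bounded in $l_2$ by Hilbert's inequality for separated points \cite{MV74}. After conjugation by the weight $m^\al$, it remains to consider the kernels
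$$
\frac{|(m/n)^\al-1|}{|m-n|},\qquad \frac{(m/n)^\al}{m+n},\qquad \frac{(m/n)^\al}{(m-n)^2}.
$$
The first two satisfy the Schur test with the weights $n^{-1/2}$, because $\al<\frac12$. The third one is $O(|m-n|^{\al-2})$.
\end{proof}

\subsection{Dirac layers}

For a real $u\in L_2(0,l)$, consider the system
\begin{equation} \label{Dirac}
Z_1'=uZ_1+\rho Z_2,\qquad Z_2'=-\rho Z_1-uZ_2.
\end{equation}
The function $W:=-Z_1/Z_2=\tan\theta$ and its Cayley transform $S:=(W-\ii)/(W+\ii)$ satisfy
\begin{equation} \label{Riccati}
\theta'=u\sin2\theta-\rho,\qquad S'=-2\ii\rho S+u(1-S^2).
\end{equation}
The \emph{layer} $\mathbf L_u$ is the linear fractional map $W(l)\mapsto W(0)$. Its matrix is entire and has determinant one. By the Lagrange identity, $\mathbf L_u$ preserves the class $\mathcal N$ of odd Herglotz functions of $\rho$, in which we include $0$ and $\infty$. A function $W\in\mathcal N$ with $W(\ii y)=o(y)$ as $y\to+\infty$ has the form
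\begin{equation} \label{Wsum}
W(\rho)=-\frac{w_0}{\rho}+\sum_{n\ge1}w_n\Bigl(\frac1{\rho_n-\rho}-\frac1{\rho_n+\rho}\Bigr),\qquad w_0\ge0,\quad w_n>0,\quad 0<\rho_1<\rho_2<\dots
\end{equation}

Write $X^\#(x,\rho):=e^{2\ii\rho x}X(x,-\rho)$, and define $A$ and $B$ by
\begin{equation} \label{AB}
A'=-uB^\#,\qquad B'=-uA^\#,\qquad A(0,\rho)=1,\qquad B(0,\rho)=0.
\end{equation}
Differentiation shows that $AA^\#-BB^\#=e^{2\ii\rho x}$, and that $|A|^2-|B^\#|^2\ge1$ for $\im\rho\ge0$. By Gronwall's inequality, $A$, $B$, $A^\#$, and $B^\#$ are bounded in this half-plane. Comparison with \eqref{Riccati} gives
\begin{equation} \label{ST}
S(x)=\mathcal T(x)[S(0)],\qquad \mathcal T:=\mat{A}{-B}{-B^\#}{A^\#},\qquad A^\#-B^\#S(0)=\frac{e^{2\ii\rho x}}{A+B^\#S(x)}.
\end{equation}

\begin{lem} \label{lem:layer}
(i) If $u$ is controlled in $W_2^\al$, then $A(l,\pm\rho)\approx1$ and $B(l,\pm\rho)\approx0$, where all $m\ge1$ may be included. Consequently, the matrices of $\mathbf L_u$ and $\mathbf L_0$ are related by $\approx$.

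(ii) For $V\in\mathcal N$, we have $\mathbf L_u(V)(\ii y)\to\ii$ as $y\to+\infty$.

(iii) If $\mathbf L_u(V)=\mathbf L_{\tilde u}(\tilde V)$ with $V,\tilde V\in\mathcal N$ and the same $l$, then $u=\tilde u$ and $V=\tilde V$.
\end{lem}

\begin{proof}
(i) Put $I_u(x,\rho):=\int_0^xu(t)e^{2\ii\rho t}\,dt$. By \eqref{AB}, the functions $A-1$ and $B$ solve a Volterra system with the free terms $-I_u(x,\pm\rho)$. For $|\im\rho|\le1$, Gronwall's inequality bounds them at $x=l$ by $C\mathcal I_u$, where
$$
\mathcal I_u(\rho):=\sum_\pm\bigl(|I_u(l,\pm\rho)|+\|I_u(\cdot,\pm\rho)\|_{L_2}\bigr).
$$
It bounds their differences for two potentials by $C(\mathcal I_{u-\tilde u}+\|u-\tilde u\|_0\,\mathcal I_u)$. Subharmonicity and the Plancherel theorem yield, uniformly in $x$,
$$
\sum_mm^{2\al}\max_{\overline\Omega_m}|I_u(x,\pm\rho)|^2\le C\|u\mathbf 1_{(0,x)}\|_\al^2\le C\|u\|_\al^2.
$$
This proves (i).

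(ii) By \eqref{Riccati}, $S(0)=e^{2\ii\rho l}S(l)-\int_0^lu(1-S^2)e^{2\ii\rho x}\,dx$, where $|S|\le1$. So $S(0)\to0$.

(iii) Let $S(0)$ be the common Cayley transform. By \eqref{ST}, the matrix
$$
\mathcal T(x)\mat{1}{S(0)e^{-2\ii\rho x}}{0}{e^{-2\ii\rho x}}
$$
is bounded for $\im\rho>0$ and has determinant one. The same holds for $\tilde{\mathcal T}$. Hence the entire matrix $\mathcal T\tilde{\mathcal T}^{-1}$ is bounded in the upper half-plane and, by the symmetry $\rho\mapsto-\rho$, everywhere. It tends to the identity as $\rho\to+\infty$ by (i). Thus $\mathcal T(x)=\tilde{\mathcal T}(x)$ for all $x$.
\end{proof}

A \emph{phase} of $W\in\mathcal N$ is a continuous function $\theta$ on $[0,\infty)$ with $W=\tan\theta$. It is nondecreasing, and $\theta(0)\in\frac\pi2\mathbb Z$. If $W(r)$ is finite, then the number of poles of $W$ in $(-r,r)$ equals
\begin{equation} \label{count}
n_W(r)=\frac2\pi\bigl(\theta(r)-\theta(0)-\arctan W(r)\bigr).
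\end{equation}
We need the following rules for phases.
\begin{itemize}
\item[(a)] The inversion $\mathbf I(W):=-1/W$ adds $\pi/2$.
\item[(b)] Multiplication by a positive number acts by an increasing homeomorphism that fixes the points of $\frac\pi2\mathbb Z$ and commutes with the shift by $\pi$.
\item[(c)] The layer $\mathbf L_u$ keeps $\theta(0)$ and adds $rl+o(1)$ to $\theta(r)$ as $r\to\infty$, uniformly in $\theta(r)$ and in $u$ from a compact subset of $L_2$.
\end{itemize}
Rule (c) follows from \eqref{Riccati} if we approximate $u$ by smooth functions and integrate by parts.

Denote by $\mathcal H_\al$ the norm
$$
\sup_{x\in\mathbb R}|g(x+\ii)|+\Bigl(\int_{\mathbb R}(1+|x|)^{2\al}|g(x+\ii)|^2\,dx\Bigr)^{1/2},
$$
and by $S_W$ the Cayley transform of $W$.

\begin{lem} \label{lem:strip}
Let $V^0\in\mathcal N$ be fixed and $W^0:=\mathbf L_0(V^0)$. Suppose that $W\in\mathcal N$, that $S_W-S_{W^0}$ is controlled in $\mathcal H_\al$, and that at each point of $\K$ a phase of $W$ satisfies
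\begin{equation} \label{dens}
\theta(r)-\theta(0)\ge rl-o(1),\quad r\to\infty.
\end{equation}
Then $W=\mathbf L_u(V)$, where $u$ is controlled in $W_2^\al(0,l)$, $V\in\mathcal N$, and $S_V-S_{V^0}$ is controlled in $\mathcal H_\al$.
\end{lem}

\begin{proof}
\emph{Step 1: the kernel.} On the line $\im\rho=1$, we have $|S_{W^0}|\le e^{-2l}$. The difference $S_W-S_{W^0}$ has a bounded derivative there and ranges over a compact subset of $L_2$. So it tends to zero at infinity uniformly on $\K$. By compactness and the maximum principle, $|S_W|\le\mathrm{const}<1$ for $\im\rho\ge1$. Therefore $W-W^0$ belongs to the Hardy space $H^2$ of this half-plane and is controlled in $\mathcal H_\al$. Since $-\ii W^0=1+O(e^{2\ii\rho l})$, the Paley-Wiener theorem gives
\begin{equation} \label{accel}
-\ii W(\rho)=1+2\int_0^lH(t)e^{2\ii\rho t}\,dt+O(e^{2\ii\rho l}),\qquad \im\rho\ge2,
\end{equation}
where $H$ is real and controlled in $W_2^\al(0,l)$. Let $\mathsf H$ be the operator in $L_2(0,l)$ with the kernel $H(|x-t|)$.

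\smallskip

\emph{Step 2: positivity.} For a real $g\in C_0^\infty(0,l)$, put $\hat g(\rho):=\int_0^lg(t)e^{2\ii\rho t}\,dt$. Compute the integral of $-\ii\pi^{-1}W(\rho)\hat g(\rho)\hat g(-\rho)$ over the line $\im\rho=2$ in two ways, from \eqref{accel} and from \eqref{Wsum}. The remainder in \eqref{accel} contributes nothing, as is seen by moving the line upwards. We obtain
$$
((I+\mathsf H)g,g)=w_0|\hat g(0)|^2+2\sum_{n\ge1}w_n|\hat g(\rho_n)|^2.
$$
By Fatou's lemma, this holds with the sign $\ge$ for all real $g\in L_2(0,l)$.

Suppose that $g\ne0$ and that $\hat g$ vanishes at all poles of $W$. We have $|e^{-\ii\rho l}\hat g(\rho)|\le Ce^{l|\im\rho|}|\im\rho|^{-1/2}$, so Jensen's formula yields
$$
\int_1^r\frac{n_W(t)}t\,dt\le\frac{2lr}\pi-\frac12\ln r+O(1).
$$
On the other hand, by \eqref{dens}, $n_W(t)$ is at least the number of points of modulus less than $t-o(1)$ in one of the sets $\frac\pi l\mathbb Z$ and $\frac\pi l(\mathbb Z+\frac12)$. So the integral is at least $2lr/\pi-o(\ln r)$, a contradiction. Since $\mathsf H$ and $\K$ are compact, $I+\mathsf H\ge\mathrm{const}>0$ on $\K$.

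\smallskip

\emph{Step 3: the potential.} For $x\in(0,l]$, solve Krein's equation
\begin{equation} \label{Krein}
\Gamma_x(t)+\int_0^xH(|t-t'|)\Gamma_x(t')\,dt'=H(t),\quad 0<t<x,
\end{equation}
and put
$$
u(x):=-H(x)+u_1(x),\qquad u_1(x):=\int_0^xH(x-t)\Gamma_x(t)\,dt.
$$
The operators in \eqref{Krein} have uniformly bounded inverses for all complex $H$ in an $L_2$-neighborhood of our compact set of kernels. On this neighborhood, $H\mapsto u$ is a bounded holomorphic map into $L_2$.

Extend $H$ and $\Gamma_x$ by zero. The difference $\Gamma_{x+h}-\Gamma_x$ solves \eqref{Krein} on $(0,x+h)$ with the right-hand side $\mathbf 1_{(x,x+h)}(H-\mathsf H\Gamma_x)$, and $\mathsf H\Gamma_x$ is a bounded function. Hence
$$
|u_1(x+h)-u_1(x)|^2\le C\Bigl(\|H(\cdot+h)-H\|_{L_2(\mathbb R)}^2+h+\int_x^{x+h}|H|^2\,dt\Bigr).
$$
For $\al>0$, integration against $h^{-1-2\al}\,dx\,dh$ gives $\|u\|_\al\le C(1+\|H\|_\al)$. So the map is also holomorphic in $W_2^\al$, and the Cauchy estimates show that $u$ is controlled.

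\smallskip

\emph{Step 4: the transfer matrix.} Put
\begin{gather*}
\hat\Gamma_x(t):=2H(t)-\Gamma_x(t)-2\int_0^tH(t-t')\Gamma_x(t')\,dt',\\
\Phi:=1-\int_0^x\Gamma_x(t)e^{2\ii\rho t}\,dt,\qquad \Psi:=1+\int_0^x\hat\Gamma_x(t)e^{2\ii\rho t}\,dt.
\end{gather*}
For $H\in C_0^\infty(0,l)$, equation \eqref{Krein} and its derivative in $x$ give
$$
\Gamma_x(x)=\hat\Gamma_x(x)=-u(x),\qquad \partial_x\Gamma_x(t)=u(x)\Gamma_x(x-t),\qquad \partial_x\hat\Gamma_x(t)=-u(x)\hat\Gamma_x(x-t).
$$
Hence $\Phi'=u\Phi^\#$ and $\Psi'=-u\Psi^\#$, that is, $\Phi=A-B$ and $\Psi=A+B$. By continuity, the last two identities hold for $H\in L_2$ as well. From now on $x=l$. By \eqref{accel} and the definition of $\hat\Gamma_l$,
$$
AS_W-B=\frac{-\ii W\Phi-\Psi}{1-\ii W}=O(e^{2\ii\rho l}),\qquad \im\rho\ge2.
$$
Therefore $g:=e^{-2\ii\rho l}(AS_W-B)$ is bounded in the whole upper half-plane.

\smallskip

\emph{Step 5: the tail.} Put $V:=\mathbf L_u^{-1}(W)$. This function is meromorphic, odd, and real on $\mathbb R$, or it is identically $\infty$. By \eqref{ST},
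$$
S_V=\frac{Ag}{1-B^\#g}.
$$
On the real line, $|S_V|=1$ and $|B^\#|<|A|$. So $|B^\#g|\le|1-B^\#g|$, that is, $\re(B^\#g)\le\frac12$. Since $B^\#g$ is bounded, the last inequality extends to the upper half-plane. Thus $S_V$ is bounded there, and then $|S_V|\le1$. This means that $V\in\mathcal N$.

By the last formula in \eqref{ST}, the denominator of $\mathcal T(l)[S_W]$ is bounded away from zero on the line $\im\rho=1$. Lemma~\ref{lem:layer}(i) now shows that $S_V-S_{V^0}$ is controlled in $\mathcal H_\al$.
\end{proof}

\section{Transforms} \label{sec:trans}

\subsection{Darboux reduction to a chain}

We use two kinds of \emph{cells}, each with a \emph{scale} $c>0$. A \emph{point cell} is the map
$$
\mathbf P_c(V):=-\frac{c}{\rho+V}.
$$
The \emph{block cell} of a block $[x_j,x_{n+1}]$ is the composition
$$
\mathbf B_{c,u}:=c\,\mathbf I^{e}\,\mathbf L_{u_j}\,\zeta_{j+1}^{-2}\,\mathbf L_{u_{j+1}}\cdots\zeta_n^{-2}\,\mathbf L_{u_n}\,\mathbf I^{e'}.
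$$
Here numbers act by multiplication, and $u_i$ is the restriction of a real function $u\in L_2$ to $(x_i,x_{i+1})$. We put $e=1$ if the left end is of Dirichlet type, and $e'=1$ if the right end is of Neumann type. Otherwise these exponents are zero.

Let $G^0$ be the matrix of $\mathbf B_{1,0}$ with determinant one. By the definition of the model functions of the block,
\begin{equation} \label{G0}
G^0_{22}=\pm\Delta,\qquad G^0_{21}=\pm\Delta^*.
\end{equation}
So $W^0:=\mathbf B_{1,0}(0)=G^0_{12}/G^0_{22}$ has the poles $\nu\in\Lambda$ with the weights $|\Delta'(\nu)\Delta^*(\nu)|^{-1}$.

The \emph{word} of the skeleton is the following sequence of cells. It begins with $\max\{M,0\}$ point cells. Then the block cells follow in their natural order, with $d_j$ point cells between the two blocks that meet at $x_j$. It ends with $N+1$ point cells.

A \emph{chain} is a choice of all scales and potentials in a word. We compare chains by the sum of the quantities $|\ln c-\ln\tilde c|$ and $\|u-\tilde u\|_\al$. The \emph{Weyl function} of a chain is the composition of its cells applied to $0$. Denote by $C_k$ the product of the scales of all cells up to and including the $k$-th block.

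\begin{lem} \label{lem:Darboux}
There is a bijection, regular in both directions, between $\mathcal P$ and the set of chains such that $C_1=1$ and, if $M=-1$, the Weyl function has weight $1$ at zero. Under this bijection $C_k=\prod\tau_j^{-2}$, with the product as in Theorem~\ref{thm:nsc}. The positive poles of the Weyl function and their weights are the numbers $\rho_n$ and $w_n$ of Section~\ref{sec:main}. Zero is a pole if and only if $M=-1$.
\end{lem}

\begin{proof}
In Steps 1--4, we assume that $M\ge0$.

\smallskip

\emph{Step 1: a solution without zeros.} Write each $T_j$ as an alternating product of constant matrices and point mass matrices that begins and ends with a constant matrix. By a \emph{node} we mean a point of one of the closed intervals $[x_j,x_{j+1}]$, or a position between two factors. At each node,
$$
\mm_-:=-\vv^{[1]}/\vv\qquad\text{and}\qquad \mm_+:=\psi^{[1]}/\psi
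$$
are Herglotz functions of $\la$. We exclude for the moment the node $\pi$ when $F=\infty$.

These functions have no poles near $-\infty$, and so are bounded above there. Indeed, a constant matrix preserves this property, because the functions are monotone. A point mass adds $\mu\la$. After passing through an interval, the function behaves like $-\sqrt{|\la|}$, by the standard asymptotics of solutions \cite{SS03}. Every node is adjacent to an interval or to a mass, so $\mm_-+\mm_+\to-\infty$ as $\la\to-\infty$. Since $\chi=\vv\psi(\mm_-+\mm_+)$, the spectrum is real and bounded below.

Now we use $\la_1>0$. The sum $\mm_-+\mm_+$ vanishes somewhere before the first pole of either term, and its zeros are eigenvalues. Therefore both terms are finite on $(-\infty,0]$, and their sum is negative there. In particular, $\vv\ne0$ for $\la\le0$ at every node. This also holds at the excluded node, where $\vv=-\chi$.

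\smallskip

\emph{Step 2: the transform.} Put $v:=\vv(\cdot,0)$ and $\om:=v^{[1]}/v$ at all nodes. Define
$$
u:=\frac{v'}{v}=\sigma+\om,\qquad Z_1:=y,\qquad Z_2:=\frac{y^{[1]}-\om y}{\rho},\qquad \la=\rho^2.
$$
Thus $\rho Z_2$ is the Darboux transform of $y$. On each interval, $\om'=-u^2$, and \eqref{eqv} turns into \eqref{Dirac}. A point mass matrix and a constant matrix turn into
$$
\mat{1}{0}{-\mu\rho}{1}\qquad\text{and}\qquad \diag(\zeta,\zeta^{-1})\mat{1}{b\rho}{0}{1},
$$
respectively, with real $b$ and $\zeta\ne0$. A constant matrix multiplies $\vv$ by $\zeta\bigl(1-b(\mm_-(\la)-\mm_-(0))\bigr)$, where $\mm_-$ is taken at the preceding node. There $\mm_-\to-\infty$, so Step~1 forces $b\ge0$.

Call the two triangular matrices above, with positive parameters, a \emph{mass} and a \emph{spring}. Move the diagonal factors to the left and merge neighbors of the same kind. Then $T_j$ becomes a \emph{ladder}: a diagonal matrix times an alternating product of masses and springs. The ladder has the same leading term as \eqref{Tcheck}. Hence it has $d_j$ triangular factors, and its diagonal factor is positive. For $d_j\ge1$, a mass is adjacent to an end of Dirichlet type, and a spring to an end of Neumann type. For $d_j=0$, the ladder is $\diag(\zeta_j,\zeta_j^{-1})$.

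By Step~1, the functions $(f(\rho^2)-f(0))/\rho$ and $-\rho/(F(\rho^2)-\om(\pi))$ are odd rational Herglotz functions. They vanish at zero and have degrees $M$ and $N+1$. Expand them in Stieltjes fractions, by repeatedly removing the pole at infinity of the function or of its inversion. We find that the initial vector $Z(0)$ of $\vv$ is the image of $(1,0)^T$ under a ladder of length $M$. This ladder starts with a mass if $M\ge1$, and the normalization of $f_\downarrow$ means that its leading coefficient is $\pm1$. The condition at $\pi$ means that $Z_1=0$ after a ladder of length $N+1$ without a diagonal factor, which ends with a spring if $N\ge0$.

\smallskip

\emph{Step 3: the chain.} Follow $W=-Z_1/Z_2$ from right to left, starting from $W=0$. A spring adds $b\rho$ to $W$, and a mass adds $\mu\rho$ to $\mathbf I(W)$. So a ladder with the successive parameters $\mu_1,\dots,\mu_d$ acts as
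$$
\mathbf I^{e'}\,\mathbf P_{1/\mu_1}\mathbf P_{1/(\mu_1\mu_2)}\cdots\mathbf P_{1/(\mu_{d-1}\mu_d)}\,\frac{\zeta^{4e-2}}{\mu_d}\,\mathbf I^{e},
$$
where $e'$ and $e$ are the exponents of the adjacent block cells. We take $\zeta^{4e-2}/\mu_d$ as the scale of the next block. These $d+1$ scales correspond bijectively and smoothly to $(\mu_1,\dots,\mu_d,\zeta)$, and their product is $\tau^{-2}$. We have obtained a chain with the stated values of $C_k$.

Let $Z^\psi$ be the vector of $\psi$ continued through the initial ladder. Then $\chi(\rho^2)=\rho Z_2^\psi$ and $\psi(\cdot,\la_n)=Z_1^\psi(\rho_n)\vv(\cdot,\la_n)$. The Weyl function is $W=-\rho Z_1^\psi/\chi(\rho^2)$. Hence the zeros of $\chi$ are simple, and the positive poles of $W$ are $\rho_n$ with the weights $(2\ga_n)^{-1}$. At $\rho=0$ all the transfer matrices are diagonal, so $W(0)=0$.

\smallskip

\emph{Step 4: inversion and regularity.} Given a chain with $C_1=1$, define on each interval
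$$
\sigma(x):=u(x)+\int_{x_j}^xu^2\,dt+\mathrm{const},\qquad \om:=u-\sigma,
$$
where the constant makes the mean of $\sigma$ zero. Reversing Steps 2 and~3, we obtain a problem with the given skeleton. It has no negative eigenvalues, because $W$ has no imaginary poles. At $\la=0$, the vector $(\vv,\vv^{[1]}-\om\vv)^T$ stays proportional to $(1,0)^T$, so zero is not an eigenvalue either. This also shows that the two constructions are mutually inverse.

Regularity is proved as in \cite[Lemma~5.2]{Bond25}. On a tight set of problems, $v$ and $v^{[1]}$ are controlled in the maximum norm by Gronwall's inequality, and $|v|$ is bounded below by compactness. So $\om$ is controlled in the maximum norm, and $u$ in $L_2$. Then $\om'=-u^2$ shows that $\om$ is controlled in $W_1^1\subset W_2^\al$ on each interval. Hence $u$ is controlled in $W_2^\al$. The parameters of the ladders are found by the Euclidean algorithm. They are rational functions, with nonvanishing denominators, of $\coef(P)$ and of the values $\om(x_j\pm0)$, so they are controlled too. The inverse map is regular by the explicit formulas above.

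\smallskip

\emph{Step 5: $M=-1$.} Take $\mm_+$ at $x=0$. Its poles are $\la_n$, with the weights $\ga_n^{-1}$. Replace the Dirichlet condition by the constant $f:=-\mm_+(0)-1$. Then $\mm_++f\le-1$ on $(-\infty,0]$, so the new problem has positive spectrum. By Step~1, we obtain in this way all problems with $M=0$, positive spectrum, and $\mm_+(0)+f=-1$. This correspondence is regular in both directions. Apply $\mathbf I$ to the Weyl function of the new chain, which changes the exponent $e$ of the first block to $1$. The result is $(\mm_+(\rho^2)+f)/\rho$. It has weight $1$ at zero and weight $(2\la_n\ga_n)^{-1}$ at $\rho_n$.
\end{proof}

\subsection{Adding and removing a cell}

Let $\mathsf w$ be a terminal segment of the word. Define $D_k$, $z$, $\nu_{m,i}$, and $h^0_{m,i}$ as before, using only the cells of $\mathsf w$ and keeping the points $r_m$. Thus $D_k$ is the number of point cells of $\mathsf w$ that precede the $k$-th block. Let $D$ be the total number of point cells in $\mathsf w$, and put $n_0:=\lfloor(D+z)/2\rfloor$.

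Denote by $\mathcal W(\mathsf w)$ the set of functions \eqref{Wsum} with the following two properties. First, $w_0>0$ if and only if $D+z$ is odd. Second, the poles with $n>n_0$ form clusters that satisfy \eqref{asympt} for $\al=0$, with arbitrary real $b_k$. We use the coordinates \eqref{coord}, together with $\ln w_0$ if $w_0>0$. If $\mathsf w$ contains no blocks, these functions are rational. If $\mathsf w$ is empty, then $\mathcal W(\mathsf w)=\{0\}$.

The numbers $D_k$ strictly increase with $k$. Therefore, on a tight subset of $\mathcal W(\mathsf w)$,
\begin{equation} \label{tsmall}
t_{m,i}=\cO(m^{-2}),
\end{equation}
with one exception: $t_{m,1}=\cO(1)$ if $\mathsf w$ begins with a block and $\nu_{m,1}$ belongs to that block. So the poles of the $m$-th cluster tend to the points $\nu_{m,i}$ uniformly. For large $m$, its fraction $J_m$ is the principal part of $W$ in $\Omega_m$, and
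\begin{equation} \label{number}
n_W(r_m)=D+\sum_k\#\bigl(\Lambda_k\cap(-r_m,r_m)\bigr).
\end{equation}

\begin{lem} \label{lem:Weyl}
(i) Let $W$ range over a tight subset of $\mathcal W(\mathsf w)$. Then $W$ is controlled on compact parts of the line $\im\rho=1$.
\begin{itemize}
\item If $\mathsf w$ begins with the $k$-th block, then $W\approx e^{b_k}W^0$, and $W-e^{b_k}W^0$ is controlled in $\mathcal H_\al$.
\item If $\mathsf w$ begins with a point cell, then $c:=w_0+2\sum_{n\ge1}w_n$ is controlled, and $\rho W\approx-c$.
\end{itemize}

(ii) Conversely, let $W\in\mathcal N$ depend on a point of a tight set, and let $W(\ii y)=o(y)$. Suppose that, for all large $m$, formula \eqref{number} holds and $W$ is controlled on the boundary of the rectangle $|\re\rho|<r_m$, $|\im\rho|<1$. Suppose also that the parameters of its principal parts in $\Omega_m$ satisfy
$$
a_{m,i}\approx\nu_{m,i},\qquad h_{m,i}/h^0_{m,i}\approx\exp b_{k_{m,i}}
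$$
with controlled $b_k$. Then $W\in\mathcal W(\mathsf w)$, and its coordinates are controlled.
\end{lem}

\begin{proof}
(i) Finitely many terms of \eqref{Wsum} are controlled on the line and contribute $\cO(m^{-1})$ on $\partial\Omega_m$. In the first case, apply Lemma~\ref{lem:sum} to $J_n-e^{b_k}J_n^0$, where $J_n^0$ is the principal part of $W^0$ in $\Omega_n$. This difference is $\approx0$ by \eqref{asympt} and \eqref{tsmall}. In the second case, $c$ is controlled by \eqref{tsmall}. Apply Lemma~\ref{lem:sum} to $\rho J_n+t_{n,1}$, which vanishes at infinity and is $\cO(n^{-1})$.

(ii) The function $W$ has the form \eqref{Wsum}. By \eqref{number}, zero is a pole exactly when $D+z$ is odd, and for large $m$ the poles in $\Omega_m$ form the $m$-th cluster. It remains to control the poles and the weights in one large rectangle. Their number is constant, and their moments are contour integrals of $W$. Since the moments are smooth coordinates, compactness completes the proof.
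\end{proof}

Denote by $\mathsf{Pw}$ and $\mathsf{Bw}$ the segment that is one cell longer than $\mathsf w$, according to the kind of its first cell.

\begin{lem} \label{lem:point}
The map $(c,V)\mapsto\mathbf P_c(V)$ is a bijection of $(0,\infty)\times\mathcal W(\mathsf w)$ onto $\mathcal W(\mathsf{Pw})$, regular in both directions. It adds $\ln c$ to each $b_k$.
\end{lem}

\begin{proof}
Let $W:=\mathbf P_c(V)$. Then $W\in\mathcal N$ and $\ii yW(\ii y)\to-c$, so the map is injective. By Lemma~\ref{lem:Weyl}(i), $V=\cO(1)$ on $\partial\Omega_m$. So $r_m+V(r_m)>0$ for large $m$, and the interlacing of zeros and poles gives $n_W(r_m)=n_V(r_m)+1$. Write $V=g+J$, where $J$ is the principal part in $\Omega_m$. Then
$$
\frac{r_mW}{c}=G[J/r_m],\qquad G:=\mat{0}{-1}{1}{(\rho+g)/r_m},\qquad G_{22}\approx1.
$$
Lemma~\ref{lem:cluster} applies with $e=0$ and $E=1$. It shows that $a_i\approx\nu_i$ is preserved, and that each $h_i$ is multiplied by $c\,r_m^{-2}$ up to a factor $\approx1$. Since $r_m/\nu_i\approx1$ and each $D_k$ grows by one, this agrees with \eqref{h0}. By compactness, $\rho+V$ is bounded away from zero on the boundary of each large rectangle. Lemma~\ref{lem:Weyl}(ii) shows that the map takes values in $\mathcal W(\mathsf{Pw})$ and is regular.

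Conversely, let $W\in\mathcal W(\mathsf{Pw})$, and take $c$ from Lemma~\ref{lem:Weyl}(i). The Herglotz function $-c/W$ has the linear term $\rho$. Hence $V:=-\rho-c/W$ belongs to $\mathcal N$, and $V(\ii y)=o(y)$. As $W(r_m)<0$ for large $m$, we have $n_V(r_m)=n_W(r_m)-1$. Write $r_mW/c=g+J$, where $J$ is the principal part. Then $g\approx-1$, all the coefficients $t_i$ of $J$ are $\cO(m^{-1})$, and
$$
\frac{\rho+V}{r_m}=\mat{0}{-1}{1}{g}[J].
$$
Lemmas~\ref{lem:cluster} and~\ref{lem:Weyl}(ii) complete the proof as before.
\end{proof}

\begin{lem} \label{lem:block}
The map $(c,u,V)\mapsto\mathbf B_{c,u}(V)$ is a bijection of $(0,\infty)\times L_2\times\mathcal W(\mathsf w)$ onto $\mathcal W(\mathsf{Bw})$, regular in both directions. It gives the new block the constant $b=\ln c$ and adds $\ln c$ to the other $b_k$.
\end{lem}

\begin{proof}
Injectivity follows from parts (ii) and (iii) of Lemma~\ref{lem:layer}. Multiplication by $c$ only shifts the logarithmic coordinates, so we may take $c=1$ and $b=0$. Let $G$ be the matrix of $\mathbf B_{1,u}$, and let $\Lambda$ and $E$ be the zero set and the function $E_{k,m}$ of the new block. By Lemma~\ref{lem:layer}(i), $G\approx G^0$ whenever $u$ is controlled.

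\smallskip

\emph{Step 1: counting poles.} Suppose that $W=\mathbf B_{1,u}(V)$ with $V\in\mathcal N$, $V\approx0$, and a controlled $u$. Then $\theta_V(r_m)=\pi j_m+o(1)$ with integers $j_m$. Pass $V$ through the cell $\mathbf B_{1,u}$, and the zero function with zero phase through $\mathbf B_{1,0}$. Rules (a)--(c) give
$$
\theta_W(r_m)-\theta_{W^0}(r_m)=\pi j_m+o(1),\qquad \theta_W(0)-\theta_{W^0}(0)=\theta_V(0).
$$
The values $W^0(r_m)$ are bounded. So \eqref{count} yields, for large $m$ and uniformly on $\K$,
\begin{equation} \label{addcount}
n_W(r_m)=n_V(r_m)+\#\bigl(\Lambda\cap(-r_m,r_m)\bigr).
\end{equation}

\smallskip

\emph{Step 2: the direct map.} The segment $\mathsf w$ is empty or begins with a point cell. Hence $V\approx0$ by Lemma~\ref{lem:Weyl}(i). Write $V=g+J$, where $J$ is the principal part in $\Omega_m$. Then $g\approx0$ and
$$
W=\tilde G[J],\qquad \tilde G:=G\mat{1}{g}{0}{1}\approx G^0.
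$$
In view of \eqref{G0}, Lemma~\ref{lem:cluster} applies with $e=\#(\Lambda\cap\Omega_m)$. The old parameters $h_i$ are multiplied by $E(\nu_i)^{-2}$ up to a factor $\approx1$. If $\Lambda\cap\Omega_m=\{\nu\}$, then a new first level appears, with $a\approx\nu$ and $h\approx|\Delta'(\nu)\Delta^*(\nu)|^{-1}$. This agrees with \eqref{h0}.

The denominator $G_{21}V+G_{22}$ does not vanish off the real axis, and it is close to $\pm\Delta$ on $\partial\Omega_m$ for large $m$. So $W$ is controlled on the boundaries of large rectangles. Finally, $W(\ii y)\to\ii$. By \eqref{addcount} and Lemma~\ref{lem:Weyl}(ii), the map takes values in $\mathcal W(\mathsf{Bw})$ and is regular.

\smallskip

\emph{Step 3: recovery of $u$.} Let $W$ range over a tight subset of $\mathcal W(\mathsf{Bw})$ with $b=0$. Choose phases $\theta$ of $W$ and $\theta^0$ of $W^0$ with $\theta(0)-\theta^0(0)\in\{0,-\frac\pi2\}$. We claim that
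\begin{equation} \label{invar}
S_W-S_{W^0}\ \text{is controlled in }\mathcal H_\al,\qquad \theta(0)\le\theta^0(0),\qquad \theta(r)\ge\theta^0(r)-o(1),\quad r\to\infty.
\end{equation}
The first assertion follows from Lemma~\ref{lem:Weyl}(i). For the last one, fix $\eta>0$, and let $r\to\infty$ at a distance at least $\eta$ from all the sets $\Lambda_k$. Then $W^0(r)$ is bounded. The differences of the principal parts and of the holomorphic parts of $W$ and $W^0$ tend to zero, so $W(r)-W^0(r)\to0$. Moreover, $n_W(r)\ge n_{W^0}(r)$, by \eqref{number} and because the poles of a cluster tend to the points $\nu_{m,i}$. Hence $\theta(r)-\theta^0(r)$ is close to a multiple of $\pi$, and by \eqref{count} it is at least $-\frac\pi2-o(1)$. So it is at least $-o(1)$. Since $\theta$ is nondecreasing, $\theta^0$ is Lipschitz, and $\eta$ is arbitrary, the claim follows.

Now remove the factors of the cell from left to right, from $W$ and from $W^0$ simultaneously. Inversions and multiplications preserve \eqref{invar}, by rules (a) and (b) and because they act on Cayley transforms by automorphisms of the disk. Suppose that the next factor is a layer of length $l$. Then $\theta^0(r)-\theta^0(0)\ge rl$, so \eqref{invar} implies \eqref{dens}. Lemma~\ref{lem:strip} provides a controlled potential on this layer. By the same lemma and rule (c), the tails satisfy \eqref{invar} again.

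In the end we obtain $W=\mathbf B_{1,u}(V)$, where $u$ is controlled, $V\in\mathcal N$, and $S_V+1$ is controlled in $\mathcal H_\al$. In particular, $S_V+1$ belongs to $H^2$ of the half-plane $\im\rho>1$, so $V(\ii y)\to0$. Also, $V$ is controlled on compact parts of the line $\im\rho=1$.

\smallskip

\emph{Step 4: the clusters of $V$.} We have $V=G^{-1}[W]$ and $W\approx W^0$. Therefore
\begin{equation} \label{denom}
G_{22}W-G_{12}\approx0,\qquad G_{11}-G_{21}W\approx1/G^0_{22}=\pm1/\Delta.
\end{equation}
Thus $V\approx0$, and \eqref{addcount} gives \eqref{number} for $V$. Let $g$ be the holomorphic part of $W$ in $\Omega_m$.

If $\Lambda\cap\Omega_m=\varnothing$, then $W=g+J$, where $J$ satisfies \eqref{tsmall}. By \eqref{denom},
$$
V=\tilde G[J],\qquad \tilde G:=G^{-1}\mat{1}{g}{0}{1},\qquad \tilde G_{22}=G_{11}-G_{21}g\approx\pm1/E.
$$
Otherwise $W=g+h_1/(a_1-\rho-J)$, where $J$ consists of the remaining levels and satisfies \eqref{tsmall}. In this case $V=\tilde G[J]$ with
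$$
\tilde G:=\frac1{\sqrt{h_1}}\,G^{-1}\mat{1}{g}{0}{1}\mat{0}{h_1}{-1}{a_1-\rho},
$$
and \eqref{denom} gives
$$
\tilde G_{22}=\frac{a_1-\rho}{\sqrt{h_1}}\Bigl(G_{11}-G_{21}\Bigl(g+\frac{h_1}{a_1-\rho}\Bigr)\Bigr)\approx\pm\frac1{\sqrt{h_1^0}\,E}.
$$
In both cases, Lemma~\ref{lem:cluster} applies with $e=0$. The level of the removed block, if present, disappears. The other levels keep $a_i\approx\nu_i$, and their parameters $h_i$ are multiplied by $E(\nu_i)^2$ up to a factor $\approx1$. This agrees with \eqref{h0} for $\mathsf w$. By Lemma~\ref{lem:Weyl}(ii), $V\in\mathcal W(\mathsf w)$ and its coordinates are controlled.
\end{proof}

\section{Proofs of the main results} \label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:nsc}]
Start from the empty segment and apply Lemmas~\ref{lem:point} and~\ref{lem:block} repeatedly. We find that the map from chains to their Weyl functions is a bijection onto the class $\mathcal W$ of the whole word. It is regular in both directions, and $e^{b_k}=C_k$.

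Combine this with Lemma~\ref{lem:Darboux}. The whole word has $D=\max\{M,0\}+N+1+\sum d_j$ point cells, and zero is a pole if and only if $M=-1$. So $\lfloor(D+z)/2\rfloor$ is the number $n_0$ of Section~\ref{sec:main}. Thus $\mathscr S$ is a bijection of $\mathcal P$ onto the set of data that satisfy \eqref{asympt} for $\al=0$, and \emph{both $\mathscr S$ and $\mathscr S^{-1}$ are regular}. Regularity on one-point sets shows that $\sigma\in W_2^\al$ if and only if the remainders in \eqref{asympt} belong to $l_2^\al$.

It remains to show that the data determine the skeleton. By \eqref{asympt}, the sum of $\ga_n^{-1}$ over $\rho_n<r$ is $O(r)$ if $M\ge0$, and it is $\asymp r^3$ if $M=-1$. So the data determine the Weyl function $W$. We read the word from left to right.

The word is exhausted exactly when $W=0$. Otherwise, its first cell is a point cell exactly when $W(\ii y)\to0$. In this case $c=-\lim\ii yW(\ii y)$, and the cell can be removed.

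If the first cell is a block, then $c=\lim W(\ii y)/\ii$. The type of its left end is already known. For the first block it is given by $M$. For a later block, the types on the two sides of $x_j$ coincide if and only if $d_j$ is odd. By Lemma~\ref{lem:Weyl}(i), $W/c-W^0$ is square integrable on the line $\im\rho=1$. Since $W^0$ is almost periodic there, it is determined by $W$.

The Cayley transform of $\mathbf I^e(W^0)$ equals $e^{2\ii\rho l}(\varkappa+o(1))$ as $\rho\to\ii\infty$, where $l$ is the length of the first interval of the block. If this interval is followed by a jump $\zeta$, then $\varkappa=(1-\zeta^2)/(1+\zeta^2)$, so $0<|\varkappa|<1$. If it ends the block, then $\varkappa=-1$ for the Dirichlet type and $\varkappa=1$ for the Neumann type. Thus we find successively all the lengths, the jumps, and the type of the right end. By Lemma~\ref{lem:block}, the cell can then be removed in a unique way. Continuing, we recover the whole word, and hence the skeleton.
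\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:dir} and~\ref{thm:inv}]
The maps $\mathscr S$ and $\mathscr S^{-1}$ are regular. So it suffices to show that the sets $\mathcal P_{Q,\mathcal C}$ and $\mathcal B_{R,\eps}$ are $\al$-tight, and that every $\al$-tight set of problems or of data lies in a set of the corresponding kind.

Closed balls of $W_2^\al$ are compact in $L_2$. The function $\chi$ depends continuously on $\sigma\in L_2$ and on $\coef(P)$, so the condition $\la_1\ge1/Q$ is closed by the Hurwitz theorem. Hence $\mathcal P_{Q,\mathcal C}$ is tight. Conversely, on a tight subset of $\mathcal P$ the norm $\|\sigma\|_\al$ is bounded, $\coef(P)$ ranges over a compact set, and the continuous function $\la_1$ has a positive minimum.

The ball $\|\xi\|_\al\le R$ is compact in the $0$-norm. Each $\rho_n$ is a continuous function of $\xi$, so the inequalities that define $\mathcal B_{R,\eps}$ are closed. They imply that $\{\rho_n\}$ strictly increases, because the poles of one Jacobi fraction are always distinct. Hence $\mathcal B_{R,\eps}$ is tight. Conversely, on a tight set of data, the poles of all sufficiently distant clusters lie within $\de/2$ of the points $\nu_{m,i}$. So the gaps between these clusters are at least $\de$. The number $\rho_1$ and the finitely many remaining gaps have positive minima by compactness.
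\end{proof}

\begin{remark}
Uniqueness fails if the transmission matrices are allowed to have unknown poles. Let $p=1$, let $y$ be continuous at $x_1$, and let
$$
y^{[1]}(x_1-0)-y^{[1]}(x_1+0)=g(\la)y(x_1),\qquad g(\la):=\mu\la+h+\frac{\de_1}{\eta_1-\la},\quad \mu,\de_1>0.
$$
Take $\mm_+$ at $x_1+0$, and suppose that $\eta_1$ is not one of its poles. The spectral data depend on $g$ and on the right interval only through $\mm_++g$. Exchange the pole $\eta_1$ and its weight with any pole of $\mm_+$ and its weight. By the case $p=0$ of Theorem~\ref{thm:nsc}, after a shift and a rescaling, the new poles and weights belong to the function $\mm_+$ of another problem on $(x_1,\pi)$. After an adjustment of $h$, the sum $\mm_++g$ is unchanged. This gives infinitely many problems with the same spectral data.
\end{remark}

\end{document}
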